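\documentclass[prc,preprint]{revtex4-1}
\usepackage{amsmath}
\usepackage{amsfonts}

\begin{document}
\title{Neutrino oscillations: a guaranteed global significance for the ILL experiment and other mass scans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ILL reactor experiment has been reported to favor a fourth neutrino by 13.0 units of chisquare, quoted as $3.6\,\sigma$. That significance applies only to a mass chosen in advance. Existing corrections for the scan over $\Delta m^2$ require simulated experiments, the full covariance of the fit, or an idealized spectrum. We prove a bound that requires none of these. For any two-neutrino fit with Gaussian errors and linear nuisance parameters, the probability that noise improves the chisquare by more than $c$ anywhere in the scan is at most $1.02\,(1+\nu)e^{-c/2}$. The number $\nu$ is explicit. It is the largest oscillation phase in the scan, $2.534\,\Delta m^2_{max}(L/E)_{max}$, divided by $2\pi$, plus a term that grows only logarithmically with the statistics. The leading term cannot be reduced. A second bound holds at every true value of the oscillation parameters and gives confidence regions with guaranteed coverage in closed form. For ILL and $\Delta m^2\le 12$ eV$^2$, the global $p$-value is at most 0.035 with the Huber flux, 0.066 with the Daya Bay flux, and 0.20 with the spectral chisquare. The points within 14.4 of the minimum chisquare form a region of at least 95\% confidence.
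\end{abstract}
\maketitle

\section{Introduction}

Three-neutrino mixing describes solar, atmospheric and long-baseline data with great precision. Whether electron neutrinos also disappear through a mass-squared difference near 1 eV$^2$ has been debated since the reactor anomaly was identified \cite{Ment}. The experimental situation is now as follows:
\begin{itemize}
\item STEREO \cite{STEREO} and PROSPECT \cite{PROS} compare spectra at several distances from compact cores. Both agree with no oscillations, with $p$-values of 0.52 and 0.73.
\item KATRIN \cite{KATRIN} finds no fourth mass state in tritium decay.
\item The deficit in gallium source experiments has been confirmed by BEST \cite{BEST}.
\end{itemize}

Our starting point is the ILL experiment \cite{kwon,houm}, which saw a deficit of about 20\% at 8.8 m. Cogswell {\it et al.}\ \cite{Cog} fitted its rate and spectrum together and found a series of chisquare minima. The deepest, at $\Delta m^2=2.36$ eV$^2$ and $\sin^22\theta=0.267$, lies 13.0 below the no-oscillation value. They converted this to $3.6\,\sigma$ by treating each mass separately. STEREO and PROSPECT have since excluded this point. We know of no determination of how significant the ILL spectrum itself is once the search over masses is taken into account.

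The same difficulty arises in every such search, because Wilks' theorem fails \cite{FC,Ago,Giu}. The accepted remedy is to simulate the experiment at each point of the parameter plane \cite{FC}. Applied to the modern reactor data, this leaves a preference of $1.1\,\sigma$ \cite{Berr}. Coloma, Huber and Schwetz \cite{CHS} derived the null distribution for equally weighted, equally spaced bins in $L/E$, and for realistic spectra they fit an effective number of bins to simulations. Ranucci \cite{Ran} described the scan by a number of independent search regions, and noted that this number cannot be predicted beforehand.

In statistics, Hotelling \cite{Hot} and Davies \cite{Dav} expressed the correction through the length of a curve traced by the signal. Knowles, Siegmund and Zhang \cite{KSZ} used this geometry for confidence regions. The length must be computed from the full covariance of the fit, estimated by simulation \cite{GV}, or, as for periodograms, approximated under assumptions on the sampling \cite{Bal}. Reference~\cite{Rev} is a recent review.

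We address two questions. The first, in Sections II and III, is how large the effect of the scan can be for any flux, detector response and error matrix. We bound the length, and with it both the global $p$-value and the critical values of the Feldman--Cousins statistic. To our knowledge these bounds are new. The second, in Section IV, is what can then be guaranteed for ILL with each chisquare and flux of Ref.~\cite{Cog}. In Section V we discuss the multiple minima and prove that the bound on the $p$-value is essentially the best possible. Section VI gives our conclusions.

\section{Chisquare functions}

Write $m=\Delta m^2$ in eV$^2$, $s=\sin^22\theta$, and $x=2.534\,L/E$, with $L$ in meters and $E$ in MeV. In bin $i$ the disappearance probability is $s f_i(m)$, with
\begin{equation}
f_i(m)=\int \sin^2(xm/2)\,d\mu_i(x)\,.
\label{f}
\end{equation}
The probability distribution $\mu_i$ contains the sizes of the core and detector, the energy resolution and the bin width. The conventional chisquare of Ref.~\cite{Cog} is
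\begin{equation}
\chi^2_{conv}=\sum_i\frac{\big(N_i^{exp}-N_i^{no}\,[a-b f_i(m)]\big)^2}{\delta N_i^2}+\frac{(a-1)^2}{\hat\sigma^2}\,,\qquad b=as\,.
\label{conv}
\end{equation}
Here $N_i^{no}$ is the prediction without oscillations, $\delta N_i$ is the error, and $a$ is the flux normalization. The spectral chisquare omits the last term, and the magnitude chisquare has a single bin. In the variables $a$ and $b$, all three models are exactly linear.

We allow a more general form. Collect the data, together with the central values of the pull terms, in a vector $y$. We assume that $y$ is Gaussian with a known covariance matrix $V$ and with mean
\begin{equation}
y_0+\sum_j a_jG_j-b\,F(m)\,.
\label{model}
\end{equation}
The $a_j$ are nuisance parameters, with $a_1=a$, and the vectors $G_j$ are fixed. Each component of $F$ is a fixed multiple of a function of the form (\ref{f}). As in Ref.~\cite{CHS}, the pull centers fluctuate from one repetition of the experiment to the next.

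Let $\Pi$ be the orthogonal projector that removes all the directions $V^{-1/2}G_j$, and define the template $t(m)=-\Pi V^{-1/2}F(m)$. If the true parameters are $(b_0,m_0)$, minimizing over the $a_j$ leaves
\begin{equation}
\chi^2(b,m)=\big|\,\Pi\epsilon+b_0\,t(m_0)-b\,t(m)\,\big|^2\,,
\label{prof}
\end{equation}
where $\epsilon$ is a vector of independent standard normal variables.

We need four numbers.
\begin{itemize}
\item $\tau$ is an upper limit on $x$ in all bins. By Eq.~(\ref{f}), $t(z)$ is then an even entire function, real on the real axis, with $|t(z)|\le C e^{\tau|{\rm Im}\,z|}$ for some constant $C$.
\item $A$ is an upper limit on $|t(m)|$ for all real $m$. For Eq.~(\ref{conv}), since $0\le f_i\le 1$, any $A$ with $A^2\ge\sum_i(N_i^{no}/\delta N_i)^2$ will do. This sum is at most of the order of the number of events.
\item $M$ and $B$ delimit the search. The best fit, $\chi^2_{min}$, is sought in $0\le m\le M$, $0\le b\le B$, or in any subset of this range. The choice $B=2$ admits every $s\le1$ with up to twice the nominal flux.
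\end{itemize}
The statistics of interest are
\begin{equation}
T=\chi^2(s=0)-\chi^2_{min}\,,\qquad \Delta\chi^2(s,m)=\chi^2(s,m)-\chi^2_{min}\,,
\end{equation}
where the first term of each is minimized freely over the $a_j$. Thus $T$ is the depth of the deepest minimum of the raster curve of Ref.~\cite{Cog}, and $\Delta\chi^2$ is the Feldman--Cousins statistic.

\section{Results - bounds on the significance}

{\bf Theorem.} {\it Let $c\ge1$, $\Phi=\tau M$, and $\Lambda\ge\frac12\ln(1+10^4\,cA^2B^2)$. Define
\begin{equation}
\nu=\frac{\Phi}{2\pi}+\frac{\Lambda}{2\pi^2}\left[2+\ln\left(4+\frac{2\pi\Phi}{\Lambda}\right)\right].
\label{nu}
\end{equation}
In the absence of oscillations,
\begin{equation}
{\rm Prob}(T>c)\le 1.02\,(1+\nu)\,e^{-c/2}\,.
\label{A}
\end{equation}
For any true values $(s_0,m_0)$ and any true nuisance parameters,}
\begin{equation}
{\rm Prob}\big(\Delta\chi^2(s_0,m_0)>c\big)\le1.02\left(\frac32+\nu\sqrt{\frac{2c}{\pi}}\,\right)e^{-c/2}\,.
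\label{B}
\end{equation}

The flux, binning, response and covariance enter only through $\tau$ and the logarithm of $A$.

We use one known result, the Rice--Davies bound \cite{Dav}. Let $\gamma(m)$, $0\le m\le M$, be a smooth curve of unit vectors with length $\ell=\int_0^M|\gamma'|\,dm$, and let $Q$ be the upper tail of the standard normal distribution. The mean number of upward crossings of a level $u\ge0$ by $\epsilon\cdot\gamma(m)$ is $(\ell/2\pi)e^{-u^2/2}$, and so
\begin{equation}
{\rm Prob}\Big(\max_m\epsilon\cdot\gamma(m)>u\Big)\le Q(u)+\frac{\ell}{2\pi}\,e^{-u^2/2}\,.
\label{rice}
\end{equation}

One might expect the direction of $t$ to turn no faster than the highest frequency, $\tau$. This is false. A function with bounded frequencies can oscillate arbitrarily fast where it is small, and projecting out nuisance parameters can leave just such a remainder. We first show that the extra turning is controlled by the logarithm of the ratio of the largest to the smallest norm. We then use the bound on the amplitude to put a floor under the norm.

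\subsection{The speed of the curve}

Let $v(z)$ be an even entire vector function, real on the real axis, with $|v(z)|\le Ce^{\tau|{\rm Im}\,z|}$. Suppose that $0<\eta\le|v(m)|\le\eta e^{\Lambda}$ for all real $m$. Put $\gamma=v/|v|$ and $h=\ln(|v|/\eta)$, so that $0\le h\le\Lambda$. We claim that
\begin{equation}
|\gamma'(m)|\le\varphi'(m)\,,\qquad
\varphi(m)=\tau m+\frac1\pi\,{\rm P}\!\!\int_0^\infty\frac{2m\,h(u)}{u^2-m^2}\,du\,,
\label{speed}
\end{equation}
where P denotes the principal value. The argument adapts the classical proof of the weighted Bernstein inequality \cite{Levin}.

For ${\rm Im}\,z>0$ define
\begin{equation}
H(z)=\eta\exp\left[-i\tau z+\frac1{i\pi}\int_0^\infty\frac{2z\,h(u)}{u^2-z^2}\,du\right].
\label{H}
\end{equation}
Since $h$ is even, the real part of the second term in the exponent is the Poisson integral of $h$. Hence $|H(z)|\ge\eta e^{\tau\,{\rm Im}\,z}$. Since $h$ is real analytic, $H$ continues analytically across the real axis. There $H=|v|e^{-i\varphi}$, with $\varphi(0)=0$.

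Fix a real $m_1$. Because $\gamma'$ is orthogonal to $\gamma$, we can choose a real vector $p$ with $|p|\le1$ such that $\rho=p\cdot\gamma$ satisfies $\rho(m_1)=0$ and $\rho'(m_1)=|\gamma'(m_1)|$. The functions
\begin{equation}
g=\frac{p\cdot v}{H}\,,\qquad\Theta=\frac{v\cdot v}{H^2}\,,
\end{equation}
formed without complex conjugation, are bounded and analytic in the upper half plane. On the real axis, $g=\rho e^{i\varphi}$ and $\Theta=e^{2i\varphi}$. By the Phragm\'en--Lindel\"of principle, such a function is bounded by its supremum on the real axis, so $|g|\le1$.

For any complex $\lambda$ with $|\lambda|>1$, the function $R=(\bar\lambda\Theta+g)/(\lambda+g)$ is therefore also bounded and analytic. On the real axis,
\begin{equation}
R=\frac{\bar\lambda e^{i\varphi}+\rho}{\lambda e^{-i\varphi}+\rho}\,,
\end{equation}
which has modulus one. Thus $|R|\le1$ above the axis. By the Cauchy--Riemann equations, $\arg R$ is nondecreasing along the axis. At $m_1$ this reads
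\begin{equation}
0\le\frac12\,\frac{d\arg R}{dm}=\varphi'+\rho'\,{\rm Im}\frac{e^{-i\varphi}}{\bar\lambda}\,.
\end{equation}
Choose the phase of $\lambda$ so that the imaginary part equals $-1/|\lambda|$, and let $|\lambda|\to1$. This gives $\rho'(m_1)\le\varphi'(m_1)$, which is Eq.~(\ref{speed}).

\subsection{The length of the curve}

By Eq.~(\ref{speed}), $\varphi$ is nondecreasing and $\ell\le\varphi(M)$. Hence $\ell$ is at most the average of $\varphi$ over $[M,M']$, where $M'=M+D$ and $D>0$. Integrating the exponent of Eq.~(\ref{H}) just above this interval and passing to the limit gives
\begin{equation}
\ell\le\tau\left(M+\frac D2\right)+\frac1{\pi D}\int_0^\infty h(u)\,k(u)\,du\,,\qquad
k(u)=\ln\left|\frac{u^2-M^2}{u^2-M'^2}\right|.
\end{equation}
The kernel $k$ is positive exactly for $u>u_*$, where $u_*^2=(M^2+M'^2)/2$. Its positive part has integral
\begin{equation}
\int_{u_*}^\infty k\,du=\int_M^{M'}\ln\frac{u_*+m}{|u_*-m|}\,dm\le D\left[1+\ln\frac{4M'}{D}\right].
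\end{equation}
For the inequality we used $u_*+m\le2M'$, and the fact that the integral of $-\ln|u_*-m|$ is largest when $u_*$ is the midpoint. Now use $0\le h\le\Lambda$ and take $D=2\Lambda/(\pi\tau)$. The result is
\begin{equation}
\ell\le\Phi+\frac\Lambda\pi\left[2+\ln\left(4+\frac{2\pi\Phi}\Lambda\right)\right]=2\pi\nu\,.
\label{length}
\end{equation}
This has the same form as the Landau--Widom count of the degrees of freedom of a band-limited signal \cite{LW}, although that result is not used here.

\subsection{The tail probabilities}

Without oscillations, Eq.~(\ref{prof}) gives
\begin{equation}
T\le\max_{b,m}\,\big[\,2b\,\epsilon\cdot t(m)-b^2|t(m)|^2\,\big]\,.
\label{Tmax}
\end{equation}
Append one constant component to the template,
\begin{equation}
v=(t,\eta)\,,\qquad\eta=\frac1{100\,B\sqrt c}\,.
\end{equation}
Then $\eta\le|v|\le\eta e^\Lambda$, so Eq.~(\ref{length}) applies to $\gamma=v/|v|$. Append to the noise an independent standard normal variable $\epsilon'$, and write $\tilde\epsilon=(\epsilon,\epsilon')$. Identically,
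\begin{equation}
2b\,\epsilon\cdot t-b^2|t|^2=\big(2b\,\tilde\epsilon\cdot v-b^2|v|^2\big)-2b\eta\epsilon'+b^2\eta^2\,.
\label{lift}
\end{equation}
For $b\ge0$ the term in parentheses is at most $U^2$, where $U=\max\{0,\max_m\tilde\epsilon\cdot\gamma(m)\}$. If $\epsilon'\ge-\sqrt c$, the last two terms add at most $0.02+10^{-4}/c<0.03$. With $c'=c-0.03$, Eq.~(\ref{rice}) therefore gives
\begin{equation}
{\rm Prob}(T>c)\le Q(\sqrt c)+Q(\sqrt{c'})+\nu e^{-c'/2}\,.
\end{equation}
Since $Q(u)\le\frac12e^{-u^2/2}$ and $e^{0.015}<1.02$, Eq.~(\ref{A}) follows.

Now let $(s_0,m_0)$ be the true point. Let $\Pi_0$ remove the direction $t(m_0)$ as well as the nuisance directions, and put $t_0=\Pi_0t$. At fixed $(s_0,m_0)$ we have $b=a_1s_0$, so the model (\ref{model}) ranges over an affine space that contains the true mean. After multiplication by $V^{-1/2}$, its directions form a subspace of codimension at most one in the space removed by $\Pi_0$. Hence
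\begin{equation}
\chi^2(s_0,m_0)\le|\Pi_0\epsilon|^2+\xi^2\,,
\end{equation}
where $\xi$ is a standard normal variable independent of $\Pi_0\epsilon$. Applying $\Pi_0$ inside the norm in Eq.~(\ref{prof}) gives $\chi^2(b,m)\ge|\Pi_0\epsilon-b\,t_0(m)|^2$. Therefore
\begin{equation}
\Delta\chi^2(s_0,m_0)\le\xi^2+\max_{b,m}\,\big[\,2b\,\epsilon\cdot t_0(m)-b^2|t_0(m)|^2\,\big]\,.
\end{equation}

The function $t_0$ obeys the same hypotheses as $t$, with the same $\tau$ and $A$, whatever the true point. This is what makes the bound uniform. Repeating the step (\ref{lift}) with $t_0$, we find that $\Delta\chi^2>c$ requires either $\epsilon'<-\sqrt c$ or $\xi^2+U^2>c'$, with $U$ independent of $\xi$.

For $\xi^2<c'$, apply Eq.~(\ref{rice}) with $u^2=c'-\xi^2$ and integrate over $\xi$. The term $Q(u)$ and the region $\xi^2\ge c'$ together contribute at most $e^{-c'/2}$, the tail of a chisquare with two degrees of freedom. The crossing term contributes at most
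\begin{equation}
\nu\int_{-\sqrt{c'}}^{\sqrt{c'}}\frac{d\xi}{\sqrt{2\pi}}\,e^{-\xi^2/2}\,e^{-(c'-\xi^2)/2}=\nu\sqrt{\frac{2c'}\pi}\;e^{-c'/2}\,.
\end{equation}
Adding $Q(\sqrt c)\le\frac12e^{-c/2}$ gives Eq.~(\ref{B}) and completes the proof.

\section{Results - chisquare and flux dependence}

We take the ILL chisquare values from Ref.~\cite{Cog} and, as is done there, treat the bin errors as known and Gaussian. Only the four numbers of Section II are needed.

We set $M=12$ eV$^2$, which covers all of the tabulated minima, and $B=2$. The best fits lie well inside this range of $b$. The dimensions of the core and detector given in Ref.~\cite{Cog} imply
\begin{equation}
L\le\big[(8.79+0.2+0.5)^2+1.0^2+0.6^2\big]^{1/2}\ {\rm m}<9.6\ {\rm m}\,.
\end{equation}
The fit evaluates the oscillation at the energy of each bin. The measured spectrum starts at a positron energy of 1 MeV \cite{kwon}, so $E\ge2.8$ MeV. We also give results that use only the reaction threshold, $E\ge1.8$ MeV, and hence hold for any energy response.

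At most 6100 events are expected without oscillations. The value $A=500$ is then valid unless the variance of some bin is below $N_i^{no}/40$, far under the Poisson value. With these choices, $\Lambda=13.82$ serves for all $c\le100$, and Eq.~(\ref{nu}) gives
\begin{equation}
\begin{array}{lll}
E\ge2.8\ {\rm MeV}:\quad&\Phi=104.3\,,\quad&\nu<20.8\,,\\
E\ge1.8\ {\rm MeV}:&\Phi=162.2\,,&\nu<30.3\,.
\end{array}
\end{equation}
These values apply to every flux and to both the conventional and the spectral chisquare. The resulting bounds are in Table~\ref{tab1}.

\begin{table}
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
Chisquare and flux&~$T$~&~local $p$~&\multicolumn{2}{c|}{global $p$ is at most}\\ \cline{4-5}
&&&~$E\ge2.8$ MeV~&~$E\ge1.8$ MeV~\\ \hline
Conventional, Huber&13.0&$1.6\times10^{-4}$&0.035&0.050\\ \hline
Conventional, Daya Bay&11.7&$3.1\times10^{-4}$&0.066&0.095\\ \hline
Conventional, ILL&11.6&$3.3\times10^{-4}$&0.070&0.10\\ \hline
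Spectral&9.45&$1.1\times10^{-3}$&0.20&0.29\\ \hline
\end{tabular}
\caption{Global $p$-values for ILL from Eq.~(\ref{A}), for $\Delta m^2\le12$ eV$^2$. The values of $T$ are from Tables I and II of Ref.~\cite{Cog}, whose abstract interchanges the Daya Bay and spectral entries. The local $p$-value is $Q(\sqrt T)$. Each bound uses the lowest $T$ compatible with the quoted digits and is rounded up.}
\label{tab1}
\end{center}
\end{table}

With the Huber flux, no oscillations is rejected at a confidence level of at least 96.5\%, or $1.8\,\sigma$ in the one-sided convention that turns $T=13.0$ into $3.6\,\sigma$ locally. For the other three analyses, rejection at 95\% is not guaranteed. A depth of 19.5 would guarantee $3\,\sigma$, and 36.4 would guarantee $5\,\sigma$. The mass range must be fixed beforehand, and the bound grows roughly in proportion to it. For $M=20$ eV$^2$ the entry 0.035 becomes 0.053.

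With $\nu=20.8$, the right side of Eq.~(\ref{B}) is 0.099 at $c=12.9$ and 0.0491 at $c=14.4$. Hence
\begin{equation}
\Delta\chi^2(s,m)\le12.9\qquad{\rm and}\qquad\Delta\chi^2(s,m)\le14.4
\end{equation}
define regions with at least 90\% and 95\% coverage at every true point. The 95\% region contains all of the minima tabulated in Ref.~\cite{Cog}.

The bounds are most useful far in the tail, where simulation is expensive. As an illustration, PROSPECT finds $\Delta\chi^2=33.95$ at the Neutrino-4 best fit \cite{PROS}. Its 2000 simulated experiments establish only that this exceeds $3\,\sigma$. (Its Gaussian CL$_s$ test, which compares two fixed hypotheses, gives more than $5\,\sigma$.) Take $L\le10$ m, $E\ge1.8$ MeV, $M=20$ eV$^2$ and the same $\Lambda$. Then $\nu<49.7$, and Eq.~(\ref{B}) gives $p<1.1\times10^{-5}$, or more than $4.2\,\sigma$. This figure is conditional on linearizing the PROSPECT fit, whose free spectrum takes the form (\ref{model}) only to first order in the mixing.

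\section{Origin of multiple minima}

A series of minima is what noise alone produces. The raster curve dips below zero wherever $\epsilon\cdot t(m)>0$. By the crossing formula at $u=0$, the mean number of such valleys is, apart from the end points, the length of the curve $t/|t|$ divided by $2\pi$.

The ILL curve has eight valleys if the close pair near 11.5 eV$^2$ is counted once. Using this count for $\ell/2\pi$ in Eq.~(\ref{rice}), in the manner of Ref.~\cite{GV}, suggests a global $p$-value near 0.012, or $2.3\,\sigma$, for the Huber flux. This is an estimate from a single data set, not a bound. It lies a factor of three below our guaranteed value.

Some such gap is expected, since the theorem covers every experiment with the same $\Phi$. We now show that {\it there are spectral analyses for which ${\rm Prob}(T>c)$ exceeds 97\% of the right side of Eq.~(\ref{A})}, with $\nu$ as close as we like to $\Phi/2\pi$ in ratio.

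Fix $K>0$ and take $n$ bins with $N_j^{no}/\delta N_j=1$ and sharp values $x_j=Kn+j-\frac12$, $j=1,\dots,n$. In suitable units let $M=\pi$, so that $\Phi=\pi(K+1)n$, and take $A=\sqrt n$, $B=2$. For the spectral chisquare,
\begin{equation}
t(m)\cdot t(m')=\frac n8\,\big[C_n(m-m')+C_n(m+m')-2C_n(m)C_n(m')\big]\,,
\end{equation}
where
\begin{equation}
C_n(m)=\frac1n\sum_j\cos x_jm=\cos\big[(K+\tfrac12)nm\big]\,\frac{\sin(nm/2)}{n\sin(m/2)}\,.
\end{equation}
On a fixed interval $\delta\le m,m'\le\pi-\delta$, the last two terms in the brackets are $O(1/n)$. The unit-variance process $Z=\epsilon\cdot t/|t|$ therefore has, uniformly, the correlation
\begin{equation}
r\big(n(m-m')\big)+O(1/n)\,,\qquad r(w)=\int_K^{K+1}\cos(xw)\,dx\,.
\end{equation}

Let $S(w)$ be the stationary Gaussian process with correlation $r$, and put $\lambda_2=-r''(0)\ge K^2$. For a fixed $\alpha>0$, define $c$ by
\begin{equation}
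(\pi-2\delta)\,n\,\frac{\sqrt{\lambda_2}}{2\pi}\,e^{-c/2}=\alpha\,.
\end{equation}
Since $\lambda_2$ is finite and $r(w)\ln w\to0$, Cram\'er's limit theorem \cite{LLR} applies. It states that the maximum of $S$ over an interval of length $(\pi-2\delta)n$ exceeds $\sqrt c$ with a probability tending to $1-e^{-\alpha}$. A change of the level by $o(1/\sqrt{\ln n})$ does not alter this limit.

To transfer this to $Z$, take a grid in $w=nm$ of spacing $q\simeq n^{-1/8}$ that includes the end points. Put
\begin{equation}
Y=(1-n^{-1/2})^{1/2}\,S+n^{-1/4}\zeta\,,
\end{equation}
where $\zeta$ is an independent standard normal variable. The correlation of $Y$ is $r+n^{-1/2}(1-r)$. At distinct grid points, $1-r$ is at least a constant times $q^2$. For large $n$, $Y$ is thus more strongly correlated than $Z$ on the grid. By Slepian's inequality \cite{Slep}, the grid maximum of $Z$ exceeds any level at least as often as that of $Y$.

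The grid maximum of $S$ differs from its full maximum by at most $q^2\max|S''|/8$. Both $\max|S|$ and $\max|S''|$ are $O(\sqrt{\ln n})$ in probability, by Eq.~(\ref{rice}) or its stationary form. So the grid maximum of $Y$ differs from the full maximum of $S$ by $o(1/\sqrt{\ln n})$. The fitted amplitude $Z/|t|$ tends to zero and the fitted $a$ to one, so the upper limits on $b$ and $s$ play no role. We conclude that
\begin{equation}
\liminf_{n\to\infty}\,{\rm Prob}(T>c)\ge1-e^{-\alpha}\,.
\end{equation}

In this example we may take $\Lambda=O(\ln n)$, so $2\pi\nu/\Phi\to1$. The right side of Eq.~(\ref{A}) then tends to
\begin{equation}
1.02\,\alpha\,\frac{\pi}{\pi-2\delta}\,\frac{K+1}{\sqrt{\lambda_2}}\,.
\end{equation}
For small $\alpha$ and $\delta$ and large $K$, the ratio of the last two expressions approaches $1/1.02>0.97$, as claimed.

\section{Conclusions}

The effect of scanning over $\Delta m^2$ can be bounded before any data are fitted or simulated. It is governed by the number of oscillation periods at the largest $L/E$ and $\Delta m^2$, with a logarithmic correction for the statistics. Equation~(\ref{A}) bounds the global $p$-value and is essentially attained. Equation~(\ref{B}) supplies one critical value for the whole parameter plane. Both hold for any flux, response and error matrix, and for combinations of experiments, within the linear Gaussian model.

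For ILL, the local $3.6\,\sigma$ of Ref.~\cite{Cog} becomes a proven global $p$-value of at most 0.035 with the Huber flux, and at most 0.20 if the normalization is left free. Such a $p$-value tests no oscillations together with the assumed spectral shape. It does not revive an oscillation signal that STEREO and PROSPECT exclude.

Our bounds are one-sided. We have not proved how much larger the global $p$-value of ILL is than the local one, and the value 0.012 remains an estimate. Fixing it would require a calculation with the individual bin errors, which we have not done. Extending the bounds to Poisson counts, and to several independently scanned masses, is left for future work.

\end{document}
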